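\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{invariant}{Invariant}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Bcal}{\mathcal{B}}

\title{External Priority Queues from Sorting, without Rebalancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A priority queue stores keys under insertions and deletions and reports the
smallest one. Any priority queue can sort. Wei and Yi, extending a theorem
of Thorup for the RAM, showed that an external sorting algorithm can in turn
be made into an external priority queue with nearly the same I/O cost per
key. We give a short, self-contained proof of their theorem, with the same
bounds on I/Os, space and internal memory. The keys are kept in a stack of
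unsorted buckets. Only the top bucket is ever split, and new keys reach
their buckets through buffers that are flushed at fixed times. No part of
the structure can overflow or underflow, so nothing has to be rebalanced.
\end{abstract}

\section{Introduction}

A priority queue holds a collection of keys subject to three operations:
insert a key, delete a key, and findmin, which reports the smallest key
present. Inserting $N$ keys and then removing the minimum $N$ times sorts
them, so updates cannot be asymptotically cheaper than sorting is per key.
Thorup~\cite{thorup} proved that on a RAM they need not be more expensive
either. Wei and Yi~\cite{weiyi} carried this over to external memory, by a
reduction that calls an arbitrary sorting algorithm as a black box.

Much of their proof is concerned with keeping a hierarchy of layers, levels
and base sets in balance. It uses three kinds of flush and five kinds of
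rebalancing operation. These can trigger one another, so they are run in a
three-stage schedule, which must itself be shown to succeed. In this paper
we obtain the same theorem from a single recursive procedure that repeats
four steps in a fixed order.

\subsection{Our results}

We work in the I/O model~\cite{av}. Data moves in blocks of $B$ words
between an unbounded disk and an internal memory of $M$ words, and only
these transfers are counted. Keys, counters and disk addresses take $O(1)$
words each. Logarithms are binary, and $\log^{(i)}$ is the logarithm
iterated $i$ times, with $\log^{(0)}x=x$. We give a new proof of the
following.

\begin{theorem}[Wei and Yi~\cite{weiyi}]
\label{thm:main}
Let $S$ be non-decreasing, and assume that for every $n\ge B$ a black box
sorts up to $n$ keys in $nS(n)/B$ I/Os. Then there is a priority queue that
performs any sequence of $N$ insertions and deletions at an amortized cost of
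\[
O\Bigl(\frac1B\sum_{i\ge0}S\bigl(B\log^{(i)}\tfrac NB\bigr)\Bigr)
\]
I/Os each, and answers findmin with no I/O. The reduction is deterministic,
and it needs linear space and $O(B)$ words of internal memory.
\end{theorem}

The sum runs over the $i$ with $\log^{(i)}\frac NB\ge1$. The black box takes
its input from disk, so $S\ge1$, and its own workspace is not counted as
part of the reduction. Our space bound is linear in the number of keys
currently in the queue.

Wei and Yi also apply the bound with the convention that $S(n)=0$ for
$n\le M$, which presumes that the whole memory is put to use. Our proof
covers this reading as well.

\begin{corollary}
\label{cor:memory}
If $N>M$ and the reduction may use $O(M)$ words of memory, the terms with
$B\log^{(i)}\frac NB\le M$ can be left out of the sum. In particular, the
cost is $O(S(N)/B)$ when $M=\Omega(B\log^{(c)}\frac NB)$ for a constant $c$.
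\end{corollary}

\subsection{Related work}

With comparisons only, sorting takes $\Theta(\frac NB\log_{M/B}\frac NB)$
I/Os~\cite{av}, and priority queues such as the buffer tree~\cite{arge}
match this cost per key. A black-box reduction has the advantage that it
also applies to faster algorithms. One such algorithm, for integer keys and
certain parameter ranges, is given in a recent preprint of Li, Li and
Liu~\cite{lll}. Wei and Yi point out that the cache-oblivious queue of Arge
et al.~\cite{abdhm} can be read as a reduction too, but it assumes
$M\ge B^2$ and has the weaker bound $O(\frac1B\sum_iS(N^{(2/3)^i}))$. We know
of no earlier proof of Theorem~\ref{thm:main} other than the one
in~\cite{weiyi}.

From Thorup~\cite{thorup} and Wei and Yi~\cite{weiyi} we keep the overall
plan: unsorted buckets of about $B\log\frac NB$ keys, logarithmically many
buffers that feed them, and a smaller queue for the smallest keys. Our other
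ingredients have precedents as well. Sequences of unsorted sets that are
refined only at the small end appear in quickheaps~\cite{np} and lazy
partition heaps~\cite{birw}. Processing the $j$th buffer every $2^j$ steps
is familiar from oblivious priority queues~\cite{jls,tv}. Serving a batch of
operations from the smallest keys alone is standard; see~\cite{ghl} for a
recent use. Global rebuilding is classical~\cite{overmars}, and keeping
deleted keys in a second queue is folklore.

What we add is a way to do without the levels of~\cite{thorup,weiyi}. A key
chooses its buffer once, from the position that its bucket has at that
moment. The buckets may shift afterwards, and we make no attempt to correct
for this. We show instead that each new bucket adds only $O(1)$ I/Os to the
total cost of each buffer.

\section{Structure}
\label{sec:structure}

This section describes the data that we store. Section~\ref{sec:operations}
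gives the operations on it, and Section~\ref{sec:analysis} counts their
I/Os. All collections of keys are multisets.

The building block is a priority queue with a fixed lifetime. Let $n/B$ be a
power of two. A {\em session of length $n$} starts with at most $2n$ keys,
given on disk in any order. It serves $n$ {\em requests} online, each of
which inserts a key, removes the minimum ({\em deletemin}), or is idle. It
then returns its remaining keys on disk, in any order. Whenever it is
waiting for a request, its minimum, or the fact that it is empty, must be
known in memory. Note that a session never holds more than $3n$ keys.

A session of length $B$ runs entirely in memory. For $n>B$, let $L$ be the
largest of $B,2B,4B,\ldots$ that is at most $B\log\frac nB$, and let
$r=n/L$. Thus $r\ge2$ is an integer. The session is divided into $r$ {\em
rounds}, and each round is served by a session of length $L$.

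Between rounds, every key is in a {\em bucket} or in a {\em buffer}. Both
are unsorted lists with no upper limit on their size. The buckets form a
stack. The top bucket has {\em depth} $1$, the next has depth $2$, and so
on. We maintain two invariants.

\begin{invariant}
\label{inv:order}
No key in a bucket is larger than a key in a deeper bucket.
\end{invariant}

\begin{invariant}
\label{inv:size}
If there is more than one bucket, each has at least $L$ keys.
\end{invariant}

By Invariant~\ref{inv:size} there are at most $3r$ buckets. We keep a buffer
$\Bcal_j$ for every $j\ge0$ with $2^j\le3r$. Since
$L>\frac B2\log\frac nB$, there are $O(L/B)$ buffers.

The {\em home} of a key $x$ is the deepest bucket that contains a key
$\le x$, or the top bucket if there is none. Adding a key to its home
preserves Invariant~\ref{inv:order}, and does not change the minimum of any
bucket below the top. For $d\ge2$, the home of $x$ has depth at least $d$
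exactly when there is a bucket at depth $d$ with minimum at most $x$.

Each bucket and buffer is a linked list of blocks, all full except perhaps
the last, so appending $k$ keys takes $O(1+k/B)$ I/Os. Their headers are
stored in two arrays on disk, and the header of a bucket includes its
minimum. The bucket at any given depth can therefore be inspected in $O(1)$
I/Os.

The idea behind the structure is as follows. One bucket is popped per round,
so a key whose home has depth about $2^j$ can safely wait in $\Bcal_j$ for
$2^j$ rounds. Visiting about $2^j$ buckets once in $2^j$ rounds costs $O(1)$
I/Os per round, and $L$ is chosen so that a round can pay this for every
buffer. A key goes from its buffer directly to its home, so it is sorted
only a constant number of times on the way.

\section{Operations}
\label{sec:operations}

We first build the priority queue out of sessions, and then implement a
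session.

\subsection{Deletions and Global Rebuild}
\label{sec:rebuild}

As usual, a deletion names a key that is present.\footnote{For a set of
keys, deletions of absent keys can also be tolerated if the black box sorts
time-stamped keys, as it does in~\cite{weiyi}. Replace the two sessions
below by one, in which every update inserts a record (key, time, type).
Order the records by key and then by decreasing time. While the smallest
record is a deletion, remove all records of its key by deletemins. A rebuild
keeps only the latest record of each key, and only if it is an insertion.
Each update then accounts for at most three requests, and the analysis is
unchanged.}
The first $4B$ updates are served in memory, and the rest are divided into
{\em phases}. Suppose that a phase starts with $k$ keys. Let $n$ be the
smallest of $4B,8B,16B,\ldots$ with $k\le2n$, so that either $n=4B$ or
$n<k$. The phase lasts for $n/4$ updates and uses two sessions of length
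$n$. Session $K$ starts with the $k$ keys, and session $D$ starts empty.

To insert $x$, we insert it into $K$. To delete $x$, we insert it into $D$.
After either update, as long as $D$ is nonempty and $\min D=\min K$, we
perform a deletemin on both. At all times $D\subseteq K$, and the priority
queue consists of $K\setminus D$. When the loop stops, $\min K$ does not
occur in $D$, so it is the answer to findmin. An update accounts for at most
two requests to each session, namely an insertion and a possible later
deletemin. Hence neither session ends during the phase, and both minima are
available in memory.

At the end of the phase we perform a {\em global rebuild}. We finish both
sessions with idle requests, sort the two lists that they return, and
compute $K\setminus D$ by a scan. These keys start the next phase.

\subsection{Split and Flush}

A session of length $n>B$ begins with empty buffers and one bucket, which
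holds all the initial keys. Round $t$, for $t=1,\ldots,r$, has four steps.

\begin{enumerate}
\item {\em Split.} Pop the top bucket and sort it. As long as it has at
  least $2L$ keys, remove its $L$ largest keys and push them as a new
  bucket. Call the keys that remain the {\em head}. If the stack is now
  empty, push an empty bucket.
\item {\em Recurse.} Serve the next $L$ requests by a session of length $L$
  that starts with the head.
\item {\em Route.} Sort the keys returned by that session. Append each to
  the buffer $\Bcal_j$ for which the depth of its home lies in
  $[2^j,2^{j+1})$.
\item {\em Flush.} For every $j$ such that $2^j$ divides $t$, sort
  $\Bcal_j$ and move each of its keys to its home.
\end{enumerate}

\noindent
After round $r$, the session returns the contents of all buckets and
buffers.

\subsection{Correctness}

Invariant~\ref{inv:order} holds because a split pushes larger keys first and
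a flush adds keys only to their homes. For Invariant~\ref{inv:size}, observe
that a bucket loses no keys while it is on the stack. It is created with
exactly $L$ keys, unless it is the initial bucket or an empty one, and those
are alone on the stack until they are popped. It remains to check that no
buffered key arrives too late.

\begin{lemma}
\label{lem:home}
While a key is in a buffer, its home does not change and is not popped.
\end{lemma}

\begin{proof}
Let $x$ enter $\Bcal_j$ in round $t$, with home $A$ at depth $d\ge2^j$. It
leaves the buffer by the end of round $t+2^j-1$. Until then there are at
most $2^j-1<d$ pops, so $A$ stays on the stack. The buckets below $A$ keep
their minima, which are larger than $x$. If $d\ge2$, then $A$ contains a key
$\le x$ and continues to do so. If $d=1$, then $x$ is flushed in round $t$,
while $A$ is still on top. In both cases $A$ remains the home of $x$.
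\end{proof}

\begin{lemma}
\label{lem:correct}
The four steps implement a session of length $n$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $A$ be the bucket popped in some round. If $A$
was the only bucket, the buffers are empty by Lemma~\ref{lem:home}, so $A$
holds all the keys. Otherwise $|A|\ge L$, and by Lemma~\ref{lem:home} every
buffered key is at least the minimum of a bucket below $A$. By
Invariant~\ref{inv:order}, $A$ then consists of the $|A|$ smallest keys.

It follows that the head consists of the smallest keys of the session, and
that it contains either all the keys or at least $L$ of them. It has fewer
than $2L$ keys, so it is a valid input to the inner session. Before each
request of the round, fewer than $L$ keys have been removed from the inner
session. So if there is any key outside that session, some key of the head
is still inside it. In either case the minimum of the inner session is the
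overall minimum.
\end{proof}

\section{Analysis of Amortized I/O Complexity}
\label{sec:analysis}

Let $T(n)$ be the largest number of I/Os used by a session of length $n$.
Clearly $T(B)=O(1)$. We will show that for $n>B$,
\begin{equation}
\label{eq:rec}
T(n)\le\frac nL\,T(L)+O\Bigl(\frac{nS(n)}B\Bigr),
\end{equation}
and then deduce Theorem~\ref{thm:main}.

\paragraph{Sorting.}
A list of $k\le3n$ keys can be sorted in $O(1+kS(n)/B)$ I/Os. If $k\le3B$ we
sort it in memory. Otherwise we give each third of it to the black box and
merge the results.

Each inner session returns at most $3L$ keys, so Step~3 sorts at most $3n$
keys over all rounds. Each of these is sorted at most once in Step~4. The
$r$ buckets sorted in Step~1 were created with at most $2n+rL=3n$ keys in
all, and they received at most $3n$ more from flushes. Thus the sorted lists
have total length at most $12n$. Their number is at most
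$2r+\sum_jr/2^j\le4r$, so sorting costs $O(nS(n)/B)$ I/Os. We now show that
all other work outside the inner sessions costs $O(n/B)$.

\paragraph{Split and route.}
There are $r$ pops, and at most $3r$ buckets remain at the end, so there are
at most $4r$ pushes. Writing the buckets and the heads therefore costs
$O(n/B)$. To route a sorted list of at most $3L$ keys, we scan it, cut it at
the minima of the buckets at depths $2,4,8,\ldots$, and append the pieces to
$\Bcal_0,\Bcal_1,\ldots$ in order. As there are $O(L/B)$ buffers, this takes
$O(L/B)$ I/Os per round and $O(n/B)$ in total. Starting the session and
collecting its keys at the end also take $O(n/B)$.

\paragraph{Flush.}
Once $\Bcal_j$ is sorted, we scan it while walking down the stack, and stop
at the home of its largest key. This takes $O(|\Bcal_j|/B)$ I/Os, plus
$O(1)$ for each bucket visited. The first term sums to $O(n/B)$ over all
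flushes.

For the second term, recall that a key enters $\Bcal_j$ with a home of depth
less than $2^{j+1}$. By Lemma~\ref{lem:home} it keeps this home, which gets
deeper only when a bucket is pushed. So if there have been $p$ pushes since
the previous flush of $\Bcal_j$, or since the start of the session, the walk
visits at most $2^{j+1}+p$ buckets. All the flushes of $\Bcal_j$ together
therefore make at most
\[
\frac r{2^j}\cdot2^{j+1}+4r=6r
\]
visits. Over the $O(L/B)$ buffers this is $O(rL/B)=O(n/B)$.

\paragraph{Recursion.}
During Step~2 a session leaves its $O(1)$ local variables on disk, at a cost
of $O(1)$ I/Os per round. This completes the proof of~\eqref{eq:rec}. Let
$n=n_0>n_1>\cdots>n_h=B$ be the session lengths in the recursion, and
suppose that $n\le N$. Since $n_{i+1}\le B\log\frac{n_i}B$, induction gives
$n_i\le B\log^{(i)}\frac NB$. Dividing~\eqref{eq:rec} by $n$ and unrolling
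it, we get
\[
\frac{T(n)}n=O\Bigl(\frac1B\sum_{i=0}^hS(n_i)\Bigr)=O(\sigma),
\qquad\text{where}\quad
\sigma=\frac1B\sum_{i\ge0}S\bigl(B\log^{(i)}\tfrac NB\bigr).
\]

\paragraph{Global rebuild.}
In a sequence of $N$ updates, every phase has $n\le N$. Its two sessions and
its rebuild cost $2T(n)+O(nS(n)/B)=O(n\sigma)$ I/Os. Every phase but the
last contains $n/4$ updates, so the values of $n$ sum to at most $5N$. The
amortized cost of an update is therefore $O(\sigma)$.

\paragraph{Space and memory.}
A session of length $n$ holds at most $3n$ keys in $O(n/B)$ lists. By
recycling blocks through a free list, it runs in a region of $O(n/B)$
blocks. Its inner sessions use one further region in turn, and lengths at
least halve with each level of recursion, so a phase occupies $O(n/B)$
blocks. Unless $n=4B$, the priority queue has more than $3n/4$ keys
throughout the phase. The space is thus linear. Internal memory holds only
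the two innermost sessions, of length $B$, and the $O(1)$ blocks needed by
the step being executed. Every step is deterministic. This proves
Theorem~\ref{thm:main}.

For Corollary~\ref{cor:memory}, we run every session of length $n\le M$ in
memory, using $O(n/B)$ I/Os to read and return its keys. Unrolling
\eqref{eq:rec} now gives only the terms with $n_i>M$, plus $O(1/B)$, which
is absorbed by the term $S(N)/B$.

\end{document}
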